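\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\diag{\operatorname{diag}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title[Critical points of eigencurves]{The number of critical points of
Sturm--Liouville eigencurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34B24, Secondary 34B08, 34L15, 47B36}
\keywords{Eigencurves, indefinite weights, two-parameter spectral problems}

\begin{abstract}
We study Richardson's problem of bounding the number of critical points
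on the $n$th eigencurve of a two-parameter Sturm--Liouville equation.
For $n\ge2$ no bound depending only on~$n$ exists, even if the weight
or the potential is prescribed. No universal linear bound holds for
large~$n$ either. For each individual equation, however, the first $n$
eigencurves have $O(n^2\log n)$ critical points in total. For
non-degenerate weights the total is $O(n^2)$, and this order is attained.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Sturm--Liouville equations with two
spectral parameters,
\begin{equation}\label{eq:SL}
    -y''+qy=(\la r+\mu)y
\end{equation}
on~$(0,1)$, subject to the Dirichlet conditions
\begin{equation}\label{eq:bc}
    y(0)=y(1)=0.
\end{equation}
The potential~$q$ and the weight~$r$ are real-valued and piecewise
continuous on~$[0,1]$, and $r$ changes sign. For real~$\la$ the problem
has eigenvalues $\mu_1(\la)<\mu_2(\la)<\cdots$, and the graph of~$\mu_n$
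is called the $n$th \emph{eigencurve}. We ask how many critical points
this curve can have.

The question comes from the theory of non-definite problems, in which
$\mu$ is fixed and $\la$ is the eigenvalue parameter. The critical points
are exactly the non-simple real eigenvalues of these problems. As $\mu$
varies, it is there that real eigenvalues collide and leave the real
axis or return to it; see the survey by A.~Mingarelli~\cite{Min}.

R.~Richardson studied eigencurves in his paper~\cite{Ric} of 1918. The
first one is concave and has a single critical point. The assertion that
the $n$th one has at most $4n-2$ critical points goes back to Richardson;
see the discussions by L.~Turyn~\cite{Tur} and by P.~Binding and
H.~Volkmer~\cite{BinVol}.\footnote{The attribution and the value $4n-2$
are quoted from memory and have not been rechecked against the originals.
The results do not depend on them, since we exclude every bound that
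depends on~$n$ alone.} We know of no earlier proof or disproof of this or
of any other bound in terms of~$n$.

The closest general result is the theorem of Binding and
Volkmer~\cite{BinVol} that a straight line meets the first $n$ eigencurves
in at most $2n$ points. M.~Rivas and S.~Robinson~\cite{RivRob} extended it
to elliptic problems. That theorem limits the oscillations of an eigencurve
about one level, but not the number of oscillations at different levels.
For Richardson's example, where $q=0$ and $r=\sgn(x-\frac12)$,
P.~Shanley~\cite{Sha} argued that the $n$th curve has $2n-1$ critical
points. For matrix pencils, such points are studied under the name of
2D-eigenvalues in~\cite{SuLuBai}.

We show here that Richardson's bound is false for every $n\ge2$. Already
the second eigencurve can have any number of local maxima, for example
with $r=x-\frac12$ and a polynomial~$q$. We also construct, for every~$K$,
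one equation whose $n$th eigencurve has at least $Kn-O(1)$ critical
points. What survives is linear growth on average, with a constant that
depends on the equation. We prove this for non-degenerate weights, and up
to a logarithmic factor for all weights.

Section~\ref{sec:pre} collects the basic facts and states the three main
theorems. In Section~\ref{sec:Jac} we prove the first one, using
factorization by a positive solution to pass between~\eqref{eq:SL} and
Jacobi matrices. Section~\ref{sec:wells} contains the example with
$Kn-O(1)$ critical points. The upper bounds are proved in
Section~\ref{sec:count} by a Jensen-type inequality on the complex
spectral curve. The last section lists the questions that remain.

\emph{Notations.} We write $\|\cdot\|$ for the supremum norm and $|I|$ for
the Lebesgue measure of a set~$I$. The letters $C$ and $c$ denote positive
constants that may depend on $q$ and~$r$ and may change from line to line.
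The eigenvalues of a real symmetric matrix~$J$ are
$\nu_1(J)\le\nu_2(J)\le\cdots$. A \emph{Jacobi matrix} is a real symmetric
tridiagonal matrix with negative entries next to the diagonal.

\section{Preliminaries and main results}\label{sec:pre}

If $r\ne0$ does not change sign, the eigencurves have no critical points.
We therefore assume throughout that
\begin{itemize}
\item[(A)] $r$ is positive on some interval and negative on another.
\end{itemize}
We write $\mu_n(\la;q,r)$ when the coefficients have to be shown.

The following facts are standard; see, e.g., \cite{BinVol}. The
function~$\mu_n$ is real analytic on~$\bR$. A corresponding real
eigenfunction~$y$ has $n-1$ zeros in~$(0,1)$, and if $\int_0^1y^2=1$, then
\begin{equation}\label{eq:der}
    \mu_n'(\la)=-\int_0^1ry^2,\qquad
    \mu_n(\la)-\la\mu_n'(\la)=\int_0^1(y'^2+qy^2).
\end{equation}
The min-max principle gives
\begin{equation}\label{eq:lip}
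    |\mu_n(\la;q,r)-\mu_n(\la;\tilde q,\tilde r)|
        \le\|q-\tilde q\|+|\la|\,\|r-\tilde r\|
\end{equation}
and
\begin{equation}\label{eq:size}
    \pi^2n^2-\|q\|-|\la|\,\|r\|\le\mu_n(\la)\le Cn^2-c|\la|.
\end{equation}
For the last inequality one takes test functions supported in an interval
where $r\sgn\la\ge c$. In particular, $\mu_n$ is not an affine function.

At a critical point of~$\mu_n$ we have $\mu_n(\la)\ge-\|q\|$
by~\eqref{eq:der}. Hence every such point satisfies
\begin{equation}\label{eq:loc}
    |\la|\le Cn^2,\qquad \mu_n(\la)\le Cn^2.
\end{equation}
It follows that the number
\[
    N_n:=\#\{\la\in\bR\mid\mu_n'(\la)=0\}
\]
is finite. By concavity, $N_1=1$. Our first result says that there is no
such restriction on the other curves.

\begin{theorem}\label{thm:many}
Let $n\ge2$ and $m\ge1$.
\begin{itemize}
\item[(i)] For every continuous~$r$ satisfying~\textup{(A)} there is a
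polynomial~$q$ such that $\mu_n$ has at least $m$ strict local maxima.
\item[(ii)] For every continuous~$q$ there is a polynomial~$r$
satisfying~\textup{(A)} such that $\mu_n$ has at least $m$ strict local
maxima.
\end{itemize}
\end{theorem}

In this theorem the equation depends on~$n$. To describe the behaviour
of~$N_n$ for a fixed equation we use the following class of weights.

\begin{definition}
A weight~$r$ is \emph{non-degenerate} if $[0,1]$ splits into finitely many
closed intervals such that, inside each of them, $r$ coincides with a
$C^1$ function on that closed interval which has only simple zeros and
does not vanish at the endpoints.
\end{definition}

This class contains all step functions with non-zero values and an open
dense subset of~$C^1[0,1]$.

\begin{theorem}\label{thm:linear}
Let $q=0$. For every positive integer~$K$ there is a non-degenerate
weight~$r$ with exactly one change of sign such that $N_n\ge Kn-C$ for
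all~$n$.
\end{theorem}

Thus one equation can violate the bound $4n-2$ for all large~$n$. In the
opposite direction we have the following estimates.

\begin{theorem}\label{thm:upper}
For all piecewise continuous $q$ and~$r$ satisfying~\textup{(A)} there
is~$C$ such that
\[
    N_1+\dots+N_n\le Cn^2\log n,\qquad n\ge2.
\]
If $r$ is non-degenerate, then $N_1+\dots+N_n\le Cn^2$.
\end{theorem}

By Theorem~\ref{thm:linear}, the order~$n^2$ cannot be lowered, and the
constant cannot be made independent of the equation, even asymptotically.

\section{Reduction to Jacobi matrices}\label{sec:Jac}

We say that a function~$f$ on~$\bR$ \emph{has $m$ peaks} if there are
points $t_0<t_1<\dots<t_{2m}$ such that
\[
    f(t_{2i-1})>\max\{f(t_{2i-2}),f(t_{2i})\},\qquad i=1,\dots,m.
\]
A real analytic function with $m$ peaks has at least $m$ strict local
maxima. If $f_k\to f$ pointwise and $f$ has $m$ peaks, then so does~$f_k$
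for large~$k$. We first produce peaks for matrices.

\begin{lemma}\label{lem:Jac}
Let $d_0<0<d$ and $m\ge0$. There exist a Jacobi matrix~$J$ of size $m+2$
and numbers $0<d_1<\dots<d_{m+1}=d$ such that, with
$D=\diag(d_0,\dots,d_{m+1})$, the function $f(t)=\nu_2(J+tD)$ has $m$
peaks.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Suppose that $J$, $D$ and $t_0,\dots,t_{2m}$
have been found for some~$m$. Write $J_{01}=-\alpha\beta$ with
$\alpha,\beta>0$, taking $\alpha$ so large that
\[
    \gamma:=\frac{\alpha^2}{|d_0|}-\frac{\beta^2}{d_1}>0.
\]
Insert a new coordinate~$u_*$ between the coordinates $u_0$ and~$u_1$ of
$u\in\bR^{m+2}$. For $a>0$ let $J_a$ be the matrix of the quadratic form
\[
    (Ju,u)+\bigl(\sqrt a\,u_*-\alpha u_0-\beta u_1\bigr)^2.
\]
The terms with $u_0u_1$ cancel, so $J_a$ is a Jacobi matrix. Put
\[
    D_\eps=\diag(d_0,\eps,d_1,\dots,d_{m+1}),\qquad
    f_{a,\eps}(t)=\nu_2(J_a+tD_\eps).
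\]

Let $v=(\alpha,\beta,0,\dots,0)^{\mathrm t}\in\bR^{m+2}$.
Eliminating~$u_*$ gives
\[
    \det(J_a+tD_0-\nu)
    =(a-\nu)\det\Bigl(J+tD-\nu-\frac{\nu}{a-\nu}\,vv^{\mathrm t}\Bigr).
\]
As $a\to\infty$ with $t$ fixed, $m+2$ eigenvalues of $J_a+tD_0$ therefore
tend to those of $J+tD$, while the largest one is at least~$a$. Hence
$f_{a,0}\to f$ pointwise. Fix~$a$ so large that $f_{a,0}$ has $m$ peaks
with the same points~$t_i$ and that $f_{a,0}(t_{2m})<a$.

Zero is the second eigenvalue of~$D_0$, and it is simple. Second order
perturbation theory for $D_0+t^{-1}J_a$ yields
\[
    f_{a,0}(t)=a+\frac{a\gamma}{t}+O(t^{-2}),\qquad t\to+\infty.
\]
We can thus choose $t_{2m+1}>t_{2m}$ with $f_{a,0}(t_{2m+1})>a$, and then
$t_{2m+2}>t_{2m+1}$ with $f_{a,0}(t_{2m+2})<f_{a,0}(t_{2m+1})$. So
$f_{a,0}$ has $m+1$ peaks. The same holds for $f_{a,\eps}$ with a small
$\eps\in(0,d_1)$, which completes the induction.
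\end{proof}

Next we realize Jacobi pencils as limits of~\eqref{eq:SL} with a given
weight. We use the classical factorization
\[
    -\frac{d^2}{dx^2}+q
    =-\Bigl(\frac d{dx}+\frac{z'}z\Bigr)\Bigl(\frac d{dx}-\frac{z'}z\Bigr),
\]
where $z$ is a positive solution of $z''=qz$; see~\cite{KPST} and, for
equations depending on a spectral parameter, \cite{Pro}. Its discrete
analogue turns a Jacobi matrix into a string with point masses, as
in~\cite{GanKre}.

\begin{proposition}\label{pro:real}
Let $r$ be continuous, $M\ge2$, and $0<x_1<\dots<x_M<1$. Let $J$ be a
positive definite Jacobi matrix of size~$M$, and let
$D=-\diag(r(x_1),\dots,r(x_M))$. Then there are potentials
$q_\eta\in C^\infty[0,1]$, $\eta>0$, such that
\[
    \lim_{\eta\to0}\eta^{-1/2}\mu_j(\eta^{1/2}t;q_\eta,r)=\nu_j(J+tD),
    \qquad t\in\bR,\quad j\le M.
\]
\end{proposition}

\begin{proof}
The matrix~$J^{-1}$ has positive entries. Hence so does the solution~$\psi$
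of $J\psi=(1,0,\dots,0,1)^{\mathrm t}$. For $u_i=\psi_if_i$ we have
\[
    (Ju,u)=\psi_1f_1^2
    +\sum_{i=1}^{M-1}|J_{i,i+1}|\psi_i\psi_{i+1}(f_{i+1}-f_i)^2+\psi_Mf_M^2.
\]
Choose $0=s_0<s_1<\dots<s_{M+1}=\ell$ so that the numbers
$(s_{i+1}-s_i)^{-1}$ are the successive coefficients on the right. Let $f$
be the piecewise linear function with nodes~$s_i$ such that $f(s_i)=f_i$
and $f(0)=f(\ell)=0$. Then
\begin{equation}\label{eq:string}
    (Ju,u)=\int_0^\ell f'^2\,ds.
\end{equation}

Fix a smooth increasing diffeomorphism $\Phi_0\colon[0,\ell]\to[0,1]$ with
$\Phi_0(s_i)=x_i$, and a non-negative $\chi\in C_0^\infty(\bR)$ with
$\int\chi^2=1$. Define $\Phi_\eta$ by $\Phi_\eta(0)=0$ and
\[
    \Phi_\eta'(s)=c_\eta\Bigl(\Phi_0'(s)
    +\eta^{-3/4}\sum_{i=1}^M\psi_i\,\chi\Bigl(\frac{s-s_i}\eta\Bigr)\Bigr),
\]
where $c_\eta$ is determined by $\Phi_\eta(\ell)=1$. The added term has
integral $O(\eta^{1/4})$. Hence $c_\eta\to1$ and $\Phi_\eta\to\Phi_0$
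uniformly as $\eta\to0$. The measures
$d\omega_\eta=\eta^{1/2}(\Phi_\eta')^2ds$ converge weakly to
$\omega_0=\sum_i\psi_i^2\delta_{s_i}$.

Define $z>0$ by $z\circ\Phi_\eta=(\Phi_\eta')^{1/2}$ and put
$q_\eta=z''/z$. For $y\in H_0^1(0,1)$ and $f=(y/z)\circ\Phi_\eta$, the
factorization and a change of variable give
\[
    \int_0^1(y'^2+q_\eta y^2)\,dx=\int_0^\ell f'^2\,ds,\qquad
    \int_0^1hy^2\,dx=\eta^{-1/2}\int(h\circ\Phi_\eta)f^2\,d\omega_\eta
\]
for every continuous~$h$. Fix $b>|t|\,\|r\|$ and consider, for $\eta\ge0$,
the forms
\[
    \mathfrak m_\eta[f]=\int f^2d\omega_\eta,\qquad
    \mathfrak a_\eta[f]=\int_0^\ell f'^2ds
        +\int(b-t\,r\circ\Phi_\eta)f^2d\omega_\eta
\]
on $H_0^1(0,\ell)$. For $\eta>0$, the $j$th largest max-min value of
$\mathfrak m_\eta/\mathfrak a_\eta$ is
$\bigl(b+\eta^{-1/2}\mu_j(\eta^{1/2}t;q_\eta,r)\bigr)^{-1}$.

The set $\{f\mid\int f'^2=1\}$ is precompact in $C[0,\ell]$. On it both
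forms converge uniformly, and $\mathfrak a_\eta\ge1$. The max-min values
therefore converge to those of $\mathfrak m_0/\mathfrak a_0$. Functions
vanishing at all~$s_i$ lie in the kernel of~$\mathfrak m_0$, and their
$\mathfrak a_0$-orthogonal complement consists of the piecewise linear
functions. For the latter, \eqref{eq:string} gives $\mathfrak m_0[f]=(u,u)$
and $\mathfrak a_0[f]=((J+tD+b)u,u)$. So the $j$th limiting value is
$(b+\nu_j(J+tD))^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
\emph{Part} (i). Replacing $(\la,r)$ by $(-\la,-r)$ if necessary, we find
$0<\xi<\xi'<1$ with $r(\xi)>0>r(\xi')$. Apply Lemma~\ref{lem:Jac} with
$d_0=-r(\xi)$ and $d=-r(\xi')$. By the intermediate value theorem there are
points $\xi=\xi_0<\xi_1<\dots<\xi_{m+1}=\xi'$ with $r(\xi_i)=-d_i$.

Add $n-2$ points in $(0,\xi)$ and extend~$D$ by the values of~$-r$ at these
points. Replace $J$ by $(-bI_{n-2})\oplus J$. If $b$ is large, then at
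$t_0,\dots,t_{2m}$ the $n$th eigenvalue of the new pencil equals the second
eigenvalue of the old one, so it has $m$ peaks. The peaks persist when we
replace the zero entries next to the diagonal by small negative numbers and
add a multiple of the identity. In this way we obtain a positive definite
Jacobi matrix. Proposition~\ref{pro:real} now gives a smooth potential for
which $\mu_n$ has $m$ peaks. By~\eqref{eq:lip} it can be replaced by a
polynomial.

\emph{Part} (ii). Put $r_*(x)=x-\frac12$. By part~(i) and~\eqref{eq:lip}
there is a polynomial~$p$ such that $\mu_n(\,\cdot\,;q+p,r_*)$ has $m$
peaks. Adding a constant, we may assume that $p>0$ on~$[0,1]$. For $\tau>0$
set
\[
    w=(\tau^{-2}p+\tau^{-1}x)^{1/2},\qquad r_0=r_*-2\tau w^2,
\]
and let $\tilde\mu_n(\la)$ be the $n$th Dirichlet eigenvalue of the
quadratic pencil
\begin{equation}\label{eq:pencil}
    -y''+(q-\la r_0-\la^2w^2)y=\mu y.
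\end{equation}
For $\la=\tau+t$ the potential here equals $q+p-tr_*+\tau/2-t^2w^2$. Hence
$\tilde\mu_n(\tau+t)-\tau/2\to\mu_n(t;q+p,r_*)$ as $\tau\to\infty$. Fix
$\tau$ so large that $\tilde\mu_n$ has $m$ peaks.

We obtain the quadratic term by the familiar device of averaging fast
oscillations. Let $w_k=\sqrt2\,w\sin kx$ and $r_k=r_0+w_k'$ for $k\ge1$. In
terms of the quasi-derivative $u=y'+\la w_ky$ (cf.~\cite{SavShk}),
equation~\eqref{eq:SL} with the weight~$r_k$ reads
\[
    y'=u-\la w_ky,\qquad u'=\la w_ku+(q-\la r_0-\la^2w_k^2-\mu)y.
\]
Fix real $\la$ and~$\mu$. The coefficients are uniformly bounded, and
$w_k\to0$ and $w_k^2\to w^2$ weakly. By the Arzel\`a--Ascoli theorem, the
solutions with $y(0)=0$ and $u(0)=1$ converge uniformly to the corresponding
pair $(y,y')$ for~\eqref{eq:pencil}. So do the continuous angles
$\theta=\arg(u+iy)$ with $\theta(0)=0$. By Sturm's oscillation theorem, for
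each of these equations $\theta(1)-n\pi$ has the same sign as the difference
between $\mu$ and the $n$th eigenvalue. Therefore
$\mu_n(\la;q,r_k)\to\tilde\mu_n(\la)$, and $\mu_n(\,\cdot\,;q,r_k)$ has $m$
peaks for large~$k$. By~\eqref{eq:lip} we may replace $r_k$ by a polynomial.
This polynomial satisfies~(A), since otherwise $\mu_n$ would be monotone.
\end{proof}

\section{A weight with several wells}\label{sec:wells}

In this section $q=0$ and $K$ is fixed. An affine change of~$x$ only
rescales $\la$ and~$\mu$, so we may work on any compact interval. With
$V=-r$ the equation becomes $-y''+\la Vy=\mu y$, and $\mu_n'$ has the sign
of $\int Vy^2$.

Put $v_0=1$ and $v_k=2\cdot64^{k+1}v_{k-1}^2$ for $k=1,\dots,K$. Our
interval consists of the adjacent pieces $I_0,B_1,W_1,\dots,B_K,W_K$, listed
from left to right, where
\begin{itemize}
\item $|I_0|=H^{-1/2}$, and on~$I_0$ the function $V$ grows linearly from
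$-H$ to~$1$;
\item $|B_k|=1$, and $V=4v_k$ on the barrier~$B_k$;
\item $|W_k|=4^k$, and $V=v_k$ on the well~$W_k$.
\end{itemize}
The weight $r=-V$ is non-degenerate and changes sign once. As $H\to\infty$,
the integral $\int_{I_0}V(E-V)^{-1/2}$ tends to $-2/3$ uniformly for
$E\in[v_1,2v_K]$. We fix $H\ge2v_K$ so large that
\begin{equation}\label{eq:H}
    \int_{I_0}\frac{V\,dx}{\sqrt{E-V}}\le-\frac12,\qquad v_1\le E\le2v_K.
\end{equation}

Write $B_k=[a_k,a_k+1]$, and let $U_k$ be the part of the interval to the
left of~$a_k$. Then $V\le4v_{k-1}\le v_k/2$ on~$U_k$, and $V>2v_k$ to the
right of~$W_k$. Moreover, $|U_k\setminus I_0|\le4^k/\sqrt2-1$, whence
\begin{equation}\label{eq:action}
    \int_{U_k}\sqrt{2v_k-V}\,dx
    \le\sqrt2+\sqrt{2v_k}\,|U_k\setminus I_0|\le4^k\sqrt{v_k}.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $y$ be a real eigenfunction for $(\la,\mu)$, where $\la$ is large and
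positive and $E:=\mu/\la\in[v_k,2v_k]$. Put $\sigma=\sqrt{\la(4v_k-E)}$.
Then, uniformly in~$E$,
\begin{itemize}
\item[(i)] $y$ has $\pi^{-1}\sqrt\la\int_{U_k}\sqrt{E-V}\,dx+O(1)$ zeros
in~$U_k$;
\item[(ii)] if $y'(a_k)=\pm\sigma y(a_k)$, then $\pm\int Vy^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
On~$U_k$ put $\kappa=\sqrt{E-V}$ and introduce the modified Pr\"ufer
variables by $\kappa^{1/2}y=\rho\sin\theta$ and
$(\la\kappa)^{-1/2}y'=\rho\cos\theta$. We normalize $y$ so that $\rho=1$ at
the left endpoint. On each piece of~$U_k$,
\[
    \theta'=\sqrt\la\,\kappa+\frac{\kappa'}{2\kappa}\sin2\theta,\qquad
    (\log\rho)'=-\frac{\kappa'}{2\kappa}\cos2\theta.
\]
The first equation gives~(i). After an integration by parts it also shows
that integrals of $\cos2\theta$ against smooth functions are
$O(\la^{-1/2})$. Thus $\rho$ is constant on each piece up to a factor
$1+o(1)$.

There are $2(k-1)$ jumps inside~$U_k$. On both sides of each jump
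$\kappa^2\in[E/2,E]$, so $\rho^2$ changes there by a factor between
$2^{-1/2}$ and~$2^{1/2}$. Hence $c\le\rho^2\le2^{k-1}+o(1)$ on~$U_k$. Since
$y^2=\rho^2(1-\cos2\theta)/(2\kappa)$, inequality~\eqref{eq:H} and the
choice of~$v_k$ give
\begin{equation}\label{eq:inner}
    -C\le\int_{U_k}Vy^2
    \le-\frac14+2^{k-2}\,4^k\,\frac{4v_{k-1}}{\sqrt{v_k/2}}+o(1)
    =-\frac18+o(1).
\end{equation}

Suppose that $y'(a_k)=\pm\sigma y(a_k)$. The bounds on~$\rho$ give
$c\le|y(a_k)|\le C$, and $y(x)=y(a_k)e^{\pm\sigma(x-a_k)}$ on~$B_k$. For
the plus sign, $\int_{B_k}Vy^2\to+\infty$. As $V>0$ to the right of~$B_k$,
the claim follows from~\eqref{eq:inner}.

For the minus sign, $\int_{B_k}Vy^2=O(\sigma^{-1})$. On~$W_k$ we have
$y''=-\la(E-v_k)y$ with $E\ge v_k$, so there
\[
    |y|\le|y(a_k+1)|+4^k|y'(a_k+1)|=O(\sigma e^{-\sigma}).
\]
To the right of~$W_k$ the function $y^2$ is convex and vanishes at the
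endpoint, so the same bound holds. By~\eqref{eq:inner},
$\int Vy^2\le-\frac18+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By~\eqref{eq:der} and~\eqref{eq:size}, the function $E(\la)=\mu_n(\la)/\la$
decreases strictly on $(0,\infty)$ from $+\infty$ to negative values. The
sets
\[
    T_k=\{\la>0\mid v_k\le E(\la)\le2v_k\},\qquad k=1,\dots,K,
\]
are therefore disjoint compact intervals. On them $\la\ge cn^2$
by~\eqref{eq:size}, so Lemma~\ref{lem:sign} applies for large~$n$.

For $\la\in T_k$ let $y$ be the $n$th eigenfunction, with positive
derivative at the left endpoint, and let $Z(\la)$ be the number of its zeros
in~$U_k$. In~$W_k$ it has $\pi^{-1}4^k\sqrt{\la(E-v_k)}+O(1)$ zeros. It has
at most one zero in~$B_k$ and at most one to the right of~$W_k$. Hence
$Z=n+O(1)$ at the endpoint of~$T_k$ where $E=v_k$. At the other endpoint,
Lemma~\ref{lem:sign}(i) and~\eqref{eq:action} give $Z\le n/2+O(1)$.

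Let $\vartheta(\la)$ be the value at~$a_k$ of the continuous branch of
$\arg(y'+i\sigma y)$ that vanishes at the left endpoint. It is continuous
in~$\la$ and equals $\pi Z(\la)+O(1)$. As $\la$ runs over~$T_k$, the
angle~$\vartheta$ thus passes successively through at least $n-O(1)$
consecutive numbers of the form $\pi/4+j\pi/2$ with integer~$j$. At these
values we have alternately $y'(a_k)=\sigma y(a_k)$ and
$y'(a_k)=-\sigma y(a_k)$. By Lemma~\ref{lem:sign}(ii), $\mu_n'$ changes sign
at least $n-O(1)$ times in~$T_k$. Summing over~$k$ proves the theorem.
\end{proof}

\section{Counting of the critical points}\label{sec:count}

For $(\la,\mu)\in\bC^2$ let $\varphi$ solve~\eqref{eq:SL} with
$\varphi(0)=0$ and $\varphi'(0)=1$, and put $F(\la,\mu)=\varphi(1)$. The
critical points are the real common zeros of the entire functions $F$ and
$\partial_\la F$. Growth estimates alone do not bound the number of common
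zeros of two entire functions~\cite{CorShi}, so we need lower bounds as
well.

\begin{lemma}\label{lem:F}
For every~$C_0$ there is~$C$ such that the following holds whenever
$\La\ge2$ and $|\la|,|\mu|\le C_0\La$.
\begin{itemize}
\item[(i)] $|F|+|\partial_\la F|+|\partial_\mu F|\le e^{C\sqrt\La}$.
\item[(ii)] If $\la$ is real and $F(\la,\mu)=0$, then
$|\partial_\mu F(\la,\mu)|\ge e^{-C\sqrt\La}$.
\item[(iii)] If $\mu$ is real, then $|F(\la_*,\mu)|\ge e^{-C\sqrt\La}$ for
some $\la_*\in[0,C\La]$.
\end{itemize}
\end{lemma}

\begin{proof}
The logarithmic derivative of $\La|\varphi|^2+|\varphi'|^2$ is
$O(\sqrt\La)$. Hence
\begin{equation}\label{eq:energy}
    e^{-C\sqrt\La}\le\La|\varphi|^2+|\varphi'|^2\le e^{C\sqrt\La},
\end{equation}
and (i) follows by Cauchy's estimates. In~(ii) the number $\mu$ is real and
$\varphi'(1)\,\partial_\mu F=\int_0^1\varphi^2$. This integral is at least
$c\La^{-3/2}$, since $\varphi(x)\ge x/2$ for $x\le c\La^{-1/2}$.

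For~(iii), use~\eqref{eq:size} to choose $j\le C\sqrt\La$ with
$\mu_j(0)>\mu$. By~\eqref{eq:size} again, both $\mu_j$ and $\mu_{j+1}$ take
the value~$\mu$ on $[0,C\La]$. At two such points $\varphi'(1)$ has opposite
signs. It therefore vanishes at some~$\la_*$ between them, and we
apply~\eqref{eq:energy} there.
\end{proof}

We shall use the function $v(z)=\re(1-z^2)^{1/3}$, with the principal branch
of the root. It is the largest of the real parts of the three cube roots, so
it is continuous and subharmonic on~$\bC$. It satisfies
$v(z)\ge\frac12|1-z^2|^{1/3}$, and $v\le1$ on $[-1,1]$. Its Riesz measure
$\varrho=(2\pi)^{-1}\Delta v$ is carried by the real rays $|z|\ge1$, where
\[
    d\varrho(z)=\frac{|z|\,dz}{\pi\sqrt3\,(z^2-1)^{2/3}}.
\]

Fix $\delta\in(0,1]$. For real~$a$ let $Z(a,\La)$ be the number of pairs
$(j,\la)$ with real~$\la$ such that
\[
    |\la|\le\La,\qquad\mu_j(\la)\le\delta\La/2,\qquad\mu_j'(\la)=a.
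\]
The next inequality bounds this number in terms of the slopes of the
eigencurves for $|\la|\ge\La$.

\begin{proposition}\label{pro:Jensen}
There are $L>1$ and~$C$, depending on $\delta$, $q$ and~$r$, such that for
all $\La\ge2$ and $|a|\le1$,
\begin{equation}\label{eq:Jensen}
    Z(a,\La)\le C\La+\sum_{j\le C\sqrt\La}\int_{\Sigma_j}
    \log^+\frac1{|\mu_j'(\La z)-a|}\,d\varrho(z),
\end{equation}
where $\Sigma_j=\{z\in\bR\mid1\le|z|\le L,\ \mu_j(\La z)\le\delta\La\}$.
\end{proposition}

\begin{proof}
Let $X$ be the normalization of the complex curve $\{F=0\}$. It is a
possibly disconnected Riemann surface without compact components, and the
map $(\la,\mu)\colon X\to\bC^2$ is proper. The points of~$X$ with real~$\la$
form the eigencurves. Near them $\la$ is a local coordinate, because
$\partial_\mu F\ne0$ there. Put $z=\la/\La$, $\zeta=\mu/\La$ and
\[
    u(\zeta)=3\sqrt{2/\delta}\,\re(\delta-\zeta)^{1/2},\qquad
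    w=u(\zeta)-v(z)-1.
\]
The function~$u$ is continuous and subharmonic on~$\bC$ and vanishes on
$[\delta,\infty)$. At every point counted by $Z(a,\La)$ we have $w\ge1$.

We claim that $S=\{w\ge0\}\subset X$ is compact. Multiplying~\eqref{eq:SL}
by~$\bar y$ and integrating, we see that $\delta-\zeta=-s+\xi$ on~$X$, with
$s\ge0$ and $|\xi|\le C(1+|z|)$. Write $(\delta-\zeta)^{1/2}=\alpha+i\beta$
with $\alpha\ge0$. Then
\[
    2\alpha^2=|{-s}+\xi|+\re(-s+\xi)\le2|\xi|,\qquad
    2\alpha|\beta|\le|\xi|.
\]
On~$S$ the first inequality gives $|1-z^2|^{1/3}\le C(1+|z|)^{1/2}$, so that
$|z|\le L$ for some~$L>1$. Since $u\ge1$ on~$S$, we have $c\le\alpha\le C$
there, and the second inequality bounds~$\beta$. Thus $|\la|\le L\La$ and
$|\mu|\le C\La$ on~$S$, which proves the claim.

The function $w_+=\max\{u,v+1\}-(v+1)$ is supported in~$S$ and is a
difference of two continuous subharmonic functions on~$X$. Hence
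$(2\pi)^{-1}\Delta w_+=\tau_1-\tau_2$, where $\tau_1$ and~$\tau_2$ are the
restrictions to~$S$ of their Riesz measures. The Riesz measure of $v(z)$
on~$X$ consists of one copy of~$\varrho$ on each eigencurve. At real points
of~$S$ we have $u>0$, i.e.\ $\mu<\delta\La$. So $\tau_2$ is carried by the
parts of the eigencurves lying over the sets~$\Sigma_j$.
By~\eqref{eq:size}, $\Sigma_j$ is empty for $j>C\sqrt\La$, and therefore
$\tau_2(X)\le C\sqrt\La$.

Consider the holomorphic function $g=\partial_\la F+a\,\partial_\mu F$
on~$X$. On the $j$th eigencurve,
\begin{equation}\label{eq:g}
    g=(a-\mu_j')\,\partial_\mu F.
\end{equation}
We discard the components of~$X$ on which $w_+\equiv0$. Each remaining
component contains an eigencurve, since otherwise $w_+$ would be subharmonic
on it with compact support, contrary to the maximum principle. As no~$\mu_j$
is affine, $g$ does not vanish identically on such a component.

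By Lemma~\ref{lem:F}(i), $\log|g|\le M:=C\sqrt\La$ on~$S$. Green's formula
(the Poisson--Jensen formula) now gives
\begin{align*}
    Z(a,\La)&\le\frac1{2\pi}\int w_+\,\Delta\log|g|
        =\int(\log|g|-M)\,d(\tau_1-\tau_2)\\
        &\le\int(M-\log|g|)\,d\tau_2.
\end{align*}
By~\eqref{eq:g} and Lemma~\ref{lem:F}(ii), the last integrand is at most
$C\sqrt\La+\log^+(1/|\mu_j'-a|)$ on the $j$th eigencurve. This
proves~\eqref{eq:Jensen}.
\end{proof}

For non-degenerate weights the slopes in~\eqref{eq:Jensen} stay away from
zero. We show this by a virial argument of the usual kind.

\begin{lemma}\label{lem:virial}
Let $r$ be non-degenerate. Then there is $\delta\in(0,1]$ such that
$|\mu_j'(\la)|\ge\delta$ whenever $|\la|\ge1/\delta$ and
$\mu_j(\la)\le\delta|\la|$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of real normalized eigenfunctions~$y$ with
$|\la|\to\infty$, $\limsup\mu/|\la|\le0$ and $\int ry^2\to0$. Put
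$T=\int y'^2$. By~\eqref{eq:der}, $\mu=T+o(|\la|)$. Since $T\ge0$, both $T$
and~$\mu$ are $o(|\la|)$.

Let $P$ be the finite set formed by the zeros of~$r$ and the partition
points, and let
\[
    h(x)=\sgn r(x)\,\min\{1,|\la|^{1/2}\operatorname{dist}(x,P)\}.
\]
Then $|h|\le1$ and $|h'|\le|\la|^{1/2}$. Multiplying~\eqref{eq:SL} by~$hy$
gives
\[
    \la\int hry^2=\int\bigl(hy'^2+h'yy'+h(q-\mu)y^2\bigr)=o(|\la|).
\]
We have $hr=|r|$ outside a set of measure $O(|\la|^{-1/2})$, and
$\|y\|^2\le2T^{1/2}=o(|\la|^{1/2})$. Consequently $\int|r|y^2\to0$. So $r$
must have zeros, and the integral of~$y^2$ over any fixed neighbourhood of
the set of zeros tends to~$1$.

Choose a smooth~$\chi$, supported in small intervals around these zeros,
such that $\chi r'\ge0$ everywhere and $\chi r'\ge1$ near each zero.
Multiplying~\eqref{eq:SL} by $2\chi y'+\chi'y$ and integrating by parts, we
get
\[
    \la\int\chi r'y^2
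    =-\int\bigl(2\chi'y'^2+\chi''yy'+q\,(\chi y^2)'\bigr)=O(1+T)=o(|\la|).
\]
This contradicts $\liminf\int\chi r'y^2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:loc}, $N_1+\dots+N_n\le Z(0,\La)$ for $\La=Cn^2$, where $C$
depends on~$\delta$. It thus suffices to estimate $Z(0,\La)$ for
large~$\La$ and one value of~$\delta$.

\emph{Non-degenerate weights.} Take $\delta$ from Lemma~\ref{lem:virial} and
let $\La\ge1/\delta$. Then $|\mu_j'(\La z)|\ge\delta$ on~$\Sigma_j$, and
\eqref{eq:Jensen} gives $Z(0,\La)\le C\La$.

\emph{General weights.} Take $\delta=1$, and let $j\le C\sqrt\La$ be one of
the indices in~\eqref{eq:Jensen}. We estimate the measure of the set
\[
    E_j(s)=\bigl\{z\in(-L,L)\mid|\mu_j'(\La z)|<e^{-s\sqrt\La}\bigr\}.
\]
Let $s\ge1$ and $\eps=e^{-s\sqrt\La}$. By~\eqref{eq:size} we can choose
$\La'=C\La\ge L\La$ so that $|\mu_j|\le\La'/2$ on $[-L\La,L\La]$. For every
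real~$x$, the mean of $\log^+(1/|x-a|)$ over $a\in[\eps,2\eps]$ is at most
$\log(1/\eps)+2$. Averaging~\eqref{eq:Jensen}, with $\La'$ in place
of~$\La$, we therefore find $a\in[\eps,2\eps]$ such that
\[
    Z(a,\La')+Z(-a,\La')\le Cs\La.
\]
Hence the set $\{\la\in(-L\La,L\La)\mid|\mu_j'(\la)|<a\}$, which contains
$\La E_j(s)$, consists of at most $Cs\La$ intervals.

Let $I$ be the closure of one of them, and let $\mu_*\in\mu_j(I)$. On~$I$ we
have $|\mu_j-\mu_*|\le C\La\eps$. By Lemma~\ref{lem:F}(i),
\[
    |F(\la,\mu_*)|\le\eps e^{C\sqrt\La},\qquad\la\in I.
\]
Take $\la_*$ from Lemma~\ref{lem:F}(iii) for $\mu=\mu_*$. Let $G$ be the
Green function of $\bC\setminus I$ with pole at infinity, extended by zero
to~$I$. Then
\[
    G_*:=G(\la_*)\le\log(C\La/|I|).
\]
The ellipse $\{G\le G_*+1\}$ has major axis $|I|\cosh(G_*+1)$, so it lies in
a disc $|\la|\le C\La$. In this ellipse the maximum principle gives
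\[
    \log|F(\la,\mu_*)|
    \le C\sqrt\La-\Bigl(1-\frac{G(\la)}{G_*+1}\Bigr)s\sqrt\La.
\]
At $\la=\la_*$ the left-hand side is at least $-C\sqrt\La$. Thus
$G_*+1\ge cs$, and so $|I|\le C\La e^{-cs}$.

It follows that $|E_j(s)|\le Cs\La e^{-cs}$ for $s\ge1$. The formula
for~$\varrho$ shows that $\varrho(E)\le C|E|^{1/3}$ for all measurable
$E\subset[-L,L]$. Therefore
\begin{align*}
    \int_{\Sigma_j}\log^+\frac1{|\mu_j'(\La z)|}\,d\varrho(z)
    &\le\sqrt\La\int_0^\infty\varrho(E_j(s))\,ds\\
    &\le C\sqrt\La\Bigl(1+\int_1^\infty
        \min\bigl\{1,(s\La e^{-cs})^{1/3}\bigr\}\,ds\Bigr)\\
    &\le C\sqrt\La\log\La.
\end{align*}
The constants do not depend on~$j$. Summing in~\eqref{eq:Jensen}, we obtain
$Z(0,\La)\le C\La\log\La$, and the theorem follows.
\end{proof}

\section{Concluding remarks}

By~\eqref{eq:lip}, the peaks constructed in Theorem~\ref{thm:many} survive
small uniform perturbations of both coefficients. Richardson's bound
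therefore cannot be rescued by restricting it to generic equations.

Theorem~\ref{thm:upper} controls $N_n$ on average. For a non-degenerate
weight it implies that the indices with $N_n>Kn$ have upper density at
most~$C/K$. We do not know whether $N_n=O(n)$ for every individual equation,
nor whether the logarithm is needed for degenerate weights.

\end{document}
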